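\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\cris}{{\rm cris}}
\newcommand{\cf}{{\it cf.}\ }

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Powers of cubic fourfolds over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

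\begin{abstract}
The Tate conjecture is known for a cubic fourfold $X$ over a finite field of characteristic $p\geq 5$, and for its powers when $X$ is ordinary. We prove the Tate conjecture and Grothendieck's standard conjectures for all powers of $X$, whatever its height, provided that the geometric rank of its group of $2$-cycles is not $3$. In rank $3$, one explicit class of cubics is left open. The proof rests on a dichotomy: either the Frobenius eigenvalues satisfy no unexpected relation, or $X$ lifts to a complex cubic which is isogenous to a K3 surface or to a cyclic triple cover of $\PP^4$. In the second case we conclude by recent results on algebraic cycles on abelian varieties and on the Kuga--Satake correspondence.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction.}

\subsection{} Let $Z$ be a smooth projective variety of dimension $d$ over an algebraic closure $\F$ of $\F_p$, and let $\ell\neq p$ be a prime. A {\it Tate class} is an element of $H^{2i}(Z,\Q_\ell(i))$ fixed by some power of Frobenius. An {\it algebraic class} is the class of a cycle with rational coefficients. Tate and Grothendieck conjectured the following.

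\smallskip (T) The Tate classes are $\Q_\ell$-linear combinations of algebraic classes.

\smallskip (D) A numerically trivial cycle has zero $\ell$-adic class.

\smallskip (I) For every ample class $\xi$ and every $i\leq d/2$, the form $(-1)^i\,x\cdot y\cdot\xi^{d-2i}$ is positive definite on primitive algebraic classes of codimension $i$ (the standard conjecture of Hodge type).

\subsection{} Let $X\subset\PP^5$ be a smooth {\it cubic fourfold} over $\F$, with $p\geq5$. Conjecture (T) for $X$ is due to Levin \cite{Le} in the ordinary case, and to Charles \cite{Ch} and Madapusi Pera \cite{MP} in general.

The powers $X^n$ raise a different problem. Every multiplicative relation between the Frobenius eigenvalues on $H^4(X)$ creates Tate classes on some power, and these need not come from $X\times X$. Zarhin \cite{Z2} proved (T) for all powers of an {\it ordinary} cubic fourfold, as he had done for ordinary K3 surfaces \cite{Z1}; in that case there are only the obvious relations. For K3 surfaces of any height, Ito, Ito and Koshikawa proved (T) and (I) for the square, and for all powers in the absence of unexpected relations \cite{IIK1}\cite{IIK2}.

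\subsection{} Two recent advances make it possible to deal with the unexpected relations. The Hodge conjecture has been proved for abelian varieties of CM type \cite{O2}, so that (T), (D), (I) hold for abelian varieties over $\F$ by the work of Milne. And the Kuga--Satake correspondence of a complex projective K3 surface has been shown to be algebraic \cite{O3}.

This does not carry over directly to cubic fourfolds. Their primitive cohomology has rank $22$, which is too large for a projective K3 surface, and their Kuga--Satake correspondence is not known to be algebraic.

\subsection{} Let $\rho(X)$ be the rank of the group of $2$-cycles on $X$ modulo numerical equivalence. It is an odd number between $1$ and $23$. Our main result (Theorem \ref{main}) is that

\smallskip
\centerline{\it if $\rho(X)\neq3$, then {\rm (T), (D), (I)} hold for all powers of $X$ and all $\ell\neq p$.}

\smallskip\noindent The standard conjecture of Lefschetz type being obvious for these varieties, they thus satisfy all the standard conjectures. We deduce (T) and (D) for the powers of the variety of lines of $X$, and (D) and (I) for the powers of many cubic fourfolds over arbitrary fields of characteristic $p$ (\S\ref{compl}).

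\subsection{} The most interesting case is $\rho(X)=1$, where no K3 surface is available. Two numerical facts come to help: $22/2$ is a prime number, and the primitive lattice has determinant $3$. Together they show that {\it an unexpected relation can only occur if the field generated by Frobenius contains $\sqrt{-3}$} (Proposition \ref{dicho}).

We then lift $X$ to characteristic $0$ in such a way that $\sqrt{-3}$ acts on the Hodge structure (Proposition \ref{lift}). Such a complex cubic is isogenous to a cyclic triple cover of $\PP^4$. The isogeny is algebraic by a theorem of Markman \cite{Ma}, and the motive of the triple cover comes from abelian varieties by a construction of van Geemen and Izadi \cite{GI}. In short, the Kuga--Satake problem can be solved exactly where it is needed.

\subsection{} When $\rho(X)=3$ our result is incomplete. We prove the same conclusion unless two conditions hold simultaneously: there is an unexpected relation, and a certain quaternary quadratic form is anisotropic over $\Q$. That case remains open (\S\ref{rest}).

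From the 2026 preprints \cite{O1}\cite{O2}\cite{O3} we use three theorems, stated below as Theorems \ref{KSK3}, \ref{spec} and \ref{abvar}. Section \ref{S1} does not depend on them.

\section{Frobenius eigenvalues and Tate classes}\label{S1}

Throughout, $p\geq5$, and cubic hypersurfaces are smooth.

\subsection{The primitive cohomology and its tensor powers}

\subsubsection{}\label{not} Let $X$ be a cubic fourfold over an algebraically closed field of characteristic $0$ or $p$, and $\eta$ its hyperplane class. Its cohomology is the orthogonal sum of the span of the powers of $\eta$ and of the primitive part
$$P_\ell\subset H^4(X,\Q_\ell(2)),$$
which has dimension $22$ and is killed by $\eta$. The projector onto $P_\ell$ is the algebraic correspondence $\Delta-\frac13\sum\eta^i\times\eta^{4-i}$. We write $\langle\,,\rangle$ for the cup-product on $P_\ell$, and for the induced form on $P_\ell^{\otimes m}$. Let
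$$N_m\subset P_\ell^{\otimes m}\subset H^{4m}(X^m,\Q_\ell(2m))$$
be the $\Q$-space of algebraic classes, and set $N=N_1$.

Over $\C$, we write $V(X)$ for the primitive part of $H^4(X,\Q(2))$. It is a Hodge structure of weight $0$ with Hodge numbers $(1,20,1)$, polarized by $\langle\,,\rangle$. The form has signature $(20,2)$ and determinant $3$ modulo squares. Since every cubic lifts to characteristic $0$, the form on $P_\ell$ always has determinant $3$ modulo squares.

\subsubsection{}\label{fano} Let $F$ be the variety of lines of $X$, a smooth projective fourfold with Pl\"ucker class $g$. By Beauville and Donagi \cite{BD}, the incidence correspondence induces an isomorphism $a:H^4(X)(2)\to H^2(F)(1)$ with $a(\eta^2)=g$, and
\begin{equation}\label{BD}
a(x)\,g^3=0,\qquad a(x)\,a(y)\,g^2=-6\langle x,y\rangle\qquad(x,y\ \text{primitive}).
\end{equation}
This holds in characteristic $p$ by lifting. In particular, the inverse of $a$ on the primitive part is the algebraic correspondence $-\frac16\,{}^t\!a\circ g^2$. Over $\C$, it follows that the Hodge classes in $V(X)$ are algebraic. Moreover, $F$ is then a hyperk\"ahler variety of K3$^{[2]}$ type, whose Beauville--Bogomolov form $q_F$ satisfies $q_F(g)=6$ and $q_F(a(x))=-\langle x,x\rangle$, with $g$ orthogonal to $a(V(X))$.

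In any characteristic, \eqref{BD} and the Hodge index theorem for divisors on $F$ show that {\it $N$ is positive definite}. In particular $\rho(X)=1+\dim N$.

\begin{lemma}\label{red} 1) If $N_m$ is positive definite for all $m$, then {\rm (D)} and {\rm (I)} hold for all powers of $X$.

2) Over $\F$, if $N_m$ spans the Tate classes in $P_\ell^{\otimes m}$ for all $m$, then {\rm (T)} holds for all powers of $X$.
\end{lemma}

\begin{proof} For $J\subset\{1,\dots,n\}$, set $R_J=\Q[\eta_j]_{j\in J}/(\eta_j^5)$ and $m_J=n-|J|$. By the K\"unneth formula,
$$H^{2i}(X^n,\Q_\ell(i))=\bigoplus_J\,P_\ell^{\otimes m_J}\otimes_\Q R_J^{\,i-2m_J}.$$
The projectors are algebraic, and the space of algebraic classes is $\bigoplus_JN_{m_J}\otimes R_J^{\,i-2m_J}$. This proves 2).

The summands for distinct $J$ are orthogonal. On each of them, the cup-product is the tensor product of $\langle\,,\rangle$ and of a positive multiple of the intersection form of $(\PP^4)^J$, whose cohomology ring is $R_J$. An ample class has the form $\sum a_j\eta_j$ with all $a_j>0$, and it acts only on the factor $R_J$, through $\sum_{j\in J}a_j\eta_j$. Since $2m_J$ is even, 1) follows from Poincar\'e duality and the Hodge--Riemann relations for $(\PP^4)^J$.
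\end{proof}

\subsection{The Kuga--Satake variety of a lifting}\label{KS} We fix once and for all an isomorphism $\bar\Q_p\cong\C$. Any finite collection of complex varieties and cycles is then defined over a finite extension of $\Q_p$.

\subsubsection{} Let $K$ be such an extension, $\sX$ a smooth cubic fourfold over its ring of integers, and $V=V(\sX_\C)$. The Kuga--Satake construction gives a complex abelian variety $A$ such that $H:=H^1(A,\Q)$ is the Clifford algebra $\Cl(V)$. The Mumford--Tate group of $A$ is contained in ${\rm GSpin}(V)$, and left multiplication is a morphism of Hodge structures
$$j:V\hookrightarrow\End H,\qquad j(x)j(y)+j(y)j(x)=2\langle x,y\rangle .$$
By \cite[Th.~0.6.2, 0.6.3]{A1}, $j$ is a motivated correspondence. After enlarging $K$, we may therefore assume that $A$ is defined over $K$ and that $j\otimes\Q_\ell$ is Galois equivariant for every prime $\ell$, including $\ell=p$. By \cite{De}, we may also assume that the Galois group acts on $H\otimes\Q_\ell$ through ${\rm GSpin}(V)$.

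\subsubsection{}\label{KS2} For $\ell\neq p$, inertia acts trivially on $V\otimes\Q_\ell$, hence by scalars on $H\otimes\Q_\ell$. This action is quasi-unipotent, so it has finite image. Enlarging $K$ again, $A$ has good reduction $A_0$. The crystalline comparison theorem \cite{Fa} turns $j\otimes\Q_p$ into an embedding of filtered $\varphi$-modules
$$j_\cris:P_\cris\hookrightarrow\End H_\cris,\qquad H_\cris=H^1_\cris(A_0)[1/p],$$
where $P_\cris$ is the crystalline analogue of $P_\ell$ for the special fiber of $\sX$.

Applied to an arbitrary lifting, this shows that {\it Frobenius acts semisimply on $P_\ell$ and $P_\cris$ for every cubic fourfold over a finite field}.

\subsection{The field generated by Frobenius}\label{frob} Until the end of this section, $X$ is a cubic fourfold over $\F$.

\subsubsection{} We choose a model $X_0$ over $\F_q$, and denote by $\pi$ the Frobenius acting on $P_\ell$ or $P_\cris$. It is a semisimple isometry, induced by an algebraic correspondence. Its characteristic polynomial has rational coefficients and is the same in all these cohomologies \cite{KM}. Its eigenvalues are units away from $p$, and all their complex absolute values are $1$.

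We enlarge $q$ so that $q\equiv1$ mod $3$ and the eigenvalues generate a torsion-free group. The algebra $\Q[\pi]$ is then unchanged by any further extension of $\F_q$. By the Tate conjecture for $X$ \cite{Ch}\cite{MP}, the eigenspace for the eigenvalue $1$ is $N\otimes\Q_\ell$. The other eigenvalues, repeated according to multiplicity, come in pairs
$$\alpha_1^{\pm1},\dots,\alpha_r^{\pm1},\qquad\rho(X)=23-2r.$$

We say that $X$ is {\it free} if $\alpha_1,\dots,\alpha_r$ are multiplicatively independent.\footnote{This is the `neatness' condition of Zarhin (\cf \cite{IIK2}), together with the absence of multiple eigenvalues other than $1$.} This includes the supersingular case $r=0$.

\subsubsection{}\label{slopes} Let $W=W(\F_q)$, and let $(L,\varphi)$ be the primitive part of $H^4_\cris(X_0/W)$, so that $P_\cris=L[1/p](2)$. Since $p\neq3$, the cup-product on $L$ is perfect. The Hodge slopes of $L$ are $1,2,3$, with multiplicities $1,20,1$.

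If $L$ is isoclinic, the eigenvalues of $\pi$ are roots of unity by Kronecker's theorem, and $r=0$. Assume $r>0$. The Newton polygon is symmetric, has integral vertices and lies above the Hodge polygon. Its slopes are therefore $2-1/h,\,2,\,2+1/h$, with multiplicities $h,\,22-2h,\,h$, for some integer $h\geq1$, the {\it height}. Its vertices lie on the Hodge polygon, so that \cite[Th.~1.6.1]{Ka} gives a corresponding decomposition
$$L=L_-\oplus L_0\oplus L_+ .$$
For reasons of slopes, $L_+$ is orthogonal to $L_0\oplus L_+$. Up to a twist and duality, $L_+$ is the Dieudonn\'e module of a one-dimensional formal group of height $h$. Its endomorphism ring over $\F$ is thus the maximal order of a division algebra over $\Q_p$.

The next lemma is well known for K3 surfaces \cite{Z1}\cite{YY}.

\begin{lemma}\label{field} Assume $r>0$. The numbers $\alpha_i^{\pm1}$ are all conjugate over $\Q$. Hence $E=\Q(\alpha_1)$ is a CM field whose degree divides $2r$. If $X$ is ordinary (that is, $h=1$), then $X$ is free.
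\end{lemma}

\begin{proof} Let $\alpha\neq1$ be an eigenvalue. It is not a root of unity, so one of its conjugates has nonzero $p$-adic valuation. As $\alpha^{-1}=\bar\alpha$ is conjugate to $\alpha$, one of its conjugates has positive valuation. But the eigenvalues of positive valuation are those of $\pi$ on $L_+$. They are conjugate over $\Q_p$, because $\pi$ acts on $L_+[1/p]$ as an element of a division algebra. This proves the first two assertions.

If $h=1$, exactly one of the $2r$ eigenvalues has positive valuation, so they are all simple. Given a relation $\prod\alpha_i^{n_i}=1$, apply an automorphism which sends $\alpha_i$ to that eigenvalue and take valuations: one gets $n_i=0$.
\end{proof}

\begin{prop}\label{dicho} Assume $\rho(X)=1$. Then either $X$ is free, or the field $\Q[\pi]$ contains $\sqrt{-3}$.
\end{prop}

\begin{proof} Here $\Q[\pi]\cong E$ has degree $2$ or $22$. Assume that $X$ is not free.

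We first show that $E$ contains an imaginary quadratic field, by an argument familiar from abelian varieties of prime dimension, \cf \cite{Ri}. We may assume that $[E:\Q]=22$. Let $\Sigma$ be the set of the $22$ eigenvalues, and $U$ the space of functions $n:\Sigma\to\Q$ such that $n(\alpha^{-1})=-n(\alpha)$. This is a representation of $\Gamma=\Gal(\bar\Q/\Q)$ of dimension $11$. The map
$$U\to\bar\Q^\times\otimes\Q,\qquad n\mapsto\prod_{\alpha\in\Sigma}\alpha^{n(\alpha)}$$
is equivariant, nonzero and not injective. So $U$ is reducible.

Since $\Gamma$ is transitive on $\Sigma$, its image in ${\rm GL}(U)$ contains an element of order $11$. The characteristic polynomial of this element is $t^{11}-1$, whose irreducible factors have degrees $1$ and $10$. Hence $U$ is the sum of two subrepresentations of dimensions $1$ and $10$. Let $n$ generate the first one, on which $\Gamma$ acts by a character $\chi$ with values $\pm1$. By transitivity, $n$ vanishes nowhere, so that $\chi$ is trivial on the stabilizer of $\alpha_1$. Complex conjugation acts by $-1$ on $U$. Therefore $\chi$ cuts out an imaginary quadratic subfield of $E$.

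Let then $\delta\in\Q[\pi]$ satisfy $\delta^2=-d$, with $d$ a positive squarefree integer. The adjoint of $\pi$ is $\pi^{-1}$, so adjunction induces complex conjugation on $\Q[\pi]$, and $\delta$ is skew. The form $\langle x,\delta y\rangle$ on $P_\ell$ is alternating and nondegenerate, so its determinant is a square. Since $\det\delta=d^{11}$, it follows from \ref{not} that $3d$ is a square in $\Q_\ell$. This holds for all $\ell\neq p$, whence $d=3$.
\end{proof}

\subsubsection{Remark} The second alternative does give rise to new classes. Suppose that $[E:\Q]=22$, that $\sqrt{-3}\in E$, and that $p\equiv2$ mod $3$. The norm of $\alpha_1$ to $\Q(\sqrt{-3})$ has absolute value $1$ at every place, hence equals $1$. So $P_\ell^{\otimes11}$ contains nonzero Tate classes. They are not in the algebra generated by pull-backs of Tate classes on $X\times X$, since the latter are fixed by the ring automorphism of $H^\ast(X)$ which is $-1$ on $P_\ell$ and fixes $\eta$.

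\subsection{The free case} We follow the method of \cite{Z1}\cite{Z2} and \cite{IIK2}.

\begin{prop}\label{free} If $X$ is free, then for all $m$ and $\ell$, the space $N_m$ is positive definite and spans the Tate classes in $P_\ell^{\otimes m}$.
\end{prop}

\begin{proof} For $k\in\Z$, let $\gamma_k\in N_2$ be the tensor corresponding to $\pi^k$. Call {\it elementary} the tensors in $P_\ell^{\otimes m}$ obtained by permuting the factors in a product of $\gamma_k$'s and of elements of $N$. Let $N'_m\subset N_m$ be their $\Q$-span.

Complete a basis of $N$ to a basis of $P_\ell\otimes\bar\Q_\ell$ by eigenvectors $e_i^\pm$ for the $\alpha_i^{\pm1}$. By freeness, the Tate classes are spanned by the monomials in which $e_i^+$ and $e_i^-$ occur equally often, for each $i$. The $\alpha_i^{\pm1}$ are simple eigenvalues, so $e_i^+\otimes e_i^-$ is a linear combination of the $\gamma_k$. Hence $N'_m$ spans the Tate classes.

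The scalar product of two elementary tensors is a product of numbers $\Tr\pi^k$ and $\langle v,v'\rangle$ with $v,v'\in N$. It is therefore unchanged if one replaces $(P_\ell,\pi)$ by the euclidean space $N_\R\oplus\C^r$ with the isometry $(1,\alpha_1,\dots,\alpha_r)$. So $N'_m$ is positive semidefinite. An isotropic vector of $N'_m$ is then orthogonal to all Tate classes. As $\pi$ is a semisimple isometry, the form is nondegenerate on Tate classes, and this vector is zero.

Thus $N'_m$ is positive definite, and in particular it is a $\Q$-structure on the space of Tate classes. An element of $N_m$ is a Tate class which pairs rationally with $N'_m$, so $N_m=N'_m$.
\end{proof}

\section{Complex cubic fourfolds of abelian type}\label{S2}

\subsection{Isogenies}

\subsubsection{}\label{abtype} Hypersurfaces and abelian varieties satisfy the standard conjecture of Lefschetz type. Over $\C$, homological and numerical equivalence therefore coincide on their products, and the homological motives which they generate form a semisimple abelian category \cite{Jan}, on which the Betti realization is exact and faithful. In particular, a morphism of such motives which is injective in cohomology has an algebraic left inverse.

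Let $C$ be the Fermat cubic curve. We shall say that a complex cubic fourfold $Y$ is {\it of abelian type} if there are an abelian variety $B$ and an injective map
$$V(Y)\hookrightarrow H^2(B,\Q(1))$$
induced by an algebraic cycle, such that $H^1(B,\Q)$ belongs to the tannakian category of Hodge structures generated by $\Cl(V(Y))$ and $H^1(C,\Q)$. The last condition will serve to control the reduction of $B$.

\smallskip We use the following two results.

\begin{thm}[Markman \cite{Ma}]\label{Mark} Every Hodge isometry between the second rational cohomology groups of two projective hyperk\"ahler varieties of K3$^{[2]}$ type is induced by an algebraic cycle.
\end{thm}

\begin{thm}[\cite{O3}]\label{KSK3} Let $S$ be a complex projective K3 surface, $T(S)$ the transcendental part of $H^2(S,\Q)$, and $A_S$ its Kuga--Satake variety. The Kuga--Satake embedding $T(S)\hookrightarrow H^2(A_S\times A_S,\Q)$ is induced by an algebraic cycle.
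\end{thm}

\subsubsection{}\label{isog} A Hodge isometry $V(Y)\cong V(Y')$ between two cubic fourfolds extends, by $g\mapsto g$, to a Hodge isometry between the $H^2$ of their varieties of lines. By \ref{fano} and Theorem \ref{Mark}, it is algebraic. So {\it being of abelian type depends only on the rational Hodge structure $V(Y)$ with its quadratic form}.

\subsection{Cubics isogenous to K3 surfaces} Let us call a positive rational number {\it admissible} if it has the form $2(x^2+3y^2)$ with $x,y\in\Q$. This is a rational form of Huybrechts' condition for the existence of an associated twisted K3 surface \cite{H}.

\begin{prop}\label{K3} If $V(Y)$ contains a Hodge class $v$ such that $\langle v,v\rangle$ is admissible, then $Y$ is of abelian type.
\end{prop}

\begin{proof} Write $\langle v,v\rangle=2(x^2+3y^2)$, and let $F$ be the variety of lines of $Y$. Then $q_F(yg+a(v))=-2x^2$. If $x=0$, the plane spanned by $g$ and $a(v)$ is hyperbolic. In all cases, this plane contains a Hodge class $w$ with $q_F(w)=-2$.

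As a quadratic space, $H^2(F,\Q)\cong\Lambda_\Q\oplus\langle-2\rangle$, where $\Lambda$ is the K3 lattice. By Witt's theorem, $w^\perp\cong\Lambda_\Q$. By the surjectivity of the period map, there is a K3 surface $S$ with a Hodge isometry $w^\perp\cong H^2(S,\Q)$. It is projective, since $w^\perp$ contains a Hodge class of positive square. We get a Hodge isometry $H^2(F,\Q)\cong H^2(S^{[2]},\Q)$, which is algebraic by Theorem \ref{Mark}.

Let $v_1,\dots,v_s$ be a basis of the Hodge classes in $V(Y)$, and $T$ their orthogonal complement. The $v_i$ are algebraic, hence so is the projection onto $T$. By the above and Theorem \ref{KSK3}, we have algebraic maps
$$T\cong T(S)(1)\hookrightarrow H^2(A_S^2,\Q(1)).$$
The linear forms $\langle v_i,-\rangle$ give an algebraic map $V(Y)\to H^2(C,\Q(1))^s$ with kernel $T$. Finally, $H^1(A_S,\Q)$ is a sum of copies of the even Clifford algebra of $T$, which is a Hodge substructure of $\Cl(V(Y))$. So $B=A_S^2\times C^s$ has the required properties.
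\end{proof}

\subsection{Cubics with multiplication by $\sqrt{-3}$} A {\it cyclic} cubic fourfold is one of the form
$$Y_f:\quad f(x_0,\dots,x_4)+x_5^3=0.$$
It has the automorphism $\sigma:x_5\mapsto e^{2i\pi/3}x_5$, with quotient $\PP^4$. Hence $\sigma^2+\sigma+1=0$ on $V(Y_f)$.

The following lemma is essentially due to van Geemen and Izadi \cite{GI}. We recall the argument, which uses the construction of Shioda and Katsura \cite{SK}.

\begin{lemma}\label{cyclic} Cyclic cubic fourfolds are of abelian type.
\end{lemma}

\begin{proof} Write $C$ as $y_0^3+y_1^3=y_2^3$, with the automorphism $\tau:y_2\mapsto e^{2i\pi/3}y_2$. Let $Z_3$ be the cubic threefold $f=0$, and $Z_5$ the cubic fivefold $f+z_0^3+z_1^3=0$. Consider the rational map
$$Y_f\times C\dashrightarrow Z_5,\qquad(x,y)\mapsto(x_0y_2:\dots:x_4y_2:x_5y_0:x_5y_1).$$
It identifies the quotient by $\sigma\times\tau$ of the blow-up of $Y_f\times C$ along $\{x_5=y_2=0\}$ with the blow-up of $Z_5$ along $Z_3$ and three points. Hence the invariant part $M$ of $V(Y_f)\otimes H^1(C,\Q)$ embeds, by an algebraic correspondence, into $H^5(Z_5,\Q(2))\oplus H^3(Z_3,\Q(1))$.

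The rational Chow groups of $0$-cycles on $Z_3$ and $Z_5$, and of $1$-cycles on $Z_5$, are equal to $\Q$. By decomposition of the diagonal, each of these two cohomology groups is then the image of the $H^1$ of an abelian variety under an algebraic correspondence (for both facts, see \cite{Pa}). By semisimplicity (\ref{abtype}), there are an abelian variety $B'$ and an algebraic isomorphism $M\cong H^1(B',\Q)$.

The projection $V(Y_f)\otimes H^1(C,\Q)\to M$ gives by duality an algebraic map
$$V(Y_f)\to M\otimes H^1(C,\Q(1))\subset H^2(B'\times C,\Q(1)).$$
It is injective, as one sees on the two eigenspaces of $\sigma$, because both primitive cube roots of unity are eigenvalues of $\tau$ on $H^1(C)$. Since $V(Y_f)\subset\End\Cl(V(Y_f))$, we may take $B=B'\times C$.
\end{proof}

\begin{prop}\label{eis} If the Hodge structure $V(Y)$ has a skew endomorphism $\delta$ with $\delta^2=-3$, then $Y$ is of abelian type.
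\end{prop}

\begin{proof} Fix a cyclic cubic fourfold, with primitive cohomology $V_0$, and let $\zeta$ be the eigenvalue of $\sigma$ on the line $V_0^{1,-1}$. The endomorphism $u=(-1+\delta)/2$ is a Hodge isometry of $V(Y)$, with $u^2+u+1=0$. Changing the sign of $\delta$ if necessary, we may assume that $u$ acts by $\zeta$ on $V(Y)^{1,-1}$.

Both $(V(Y),u)$ and $(V_0,\sigma)$ are hermitian spaces over $\Q(\sqrt{-3})$, and the underlying rational quadratic spaces are isomorphic. By Jacobson's theorem \cite{Jac}, the hermitian spaces are isomorphic. Let us identify them. The line $V(Y)^{1,-1}$ becomes a point $z$ of the $10$-dimensional ball
$$\mathbb B=\{\C x\subset V_0\otimes\C\ \mid\ \sigma x=\zeta x,\ \langle x,\bar x\rangle<0\}.$$
By \cite{ACT}\cite{LS}, the periods of the marked cyclic cubic fourfolds fill a nonempty open subset $\mathbb B^\circ$ of $\mathbb B$.

Let $G$ be the unitary group of $(V_0,\sigma)$. Then $G(\R)$ is transitive on $\mathbb B$, and $G(\Q)$ is dense in $G(\R)$ by the Cayley transform. So some element of $G(\Q)$ sends $z$ into $\mathbb B^\circ$. This element is a Hodge isometry from $V(Y)$ to $V(Y_f)$, for some $f$. We conclude by \ref{isog} and Lemma \ref{cyclic}.
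\end{proof}

\section{Liftings to characteristic zero}\label{S3}

In this section, $X$ is a cubic fourfold over $\F$ which is not supersingular. We keep the notation of \S\ref{frob}.

\subsection{Choice of the Hodge filtration} A lifting of $X_0$ to $W$ defines a filtration on $L$. Its step $\Fil^3$ is an isotropic direct summand of rank one, which reduces to the line $H^1(X_0,\Omega^3)\subset L/pL$. Moreover $\Fil^2=(\Fil^3)^\perp$ and $\Fil^1=L$. We recall the local Torelli theorem, \cf \cite{Le}\cite{MP}.

\begin{lemma}\label{torelli} Every isotropic direct summand of rank one of $L$ which reduces to $H^1(X_0,\Omega^3)$ is the $\Fil^3$ of some lifting of $X_0$ to $W$.
\end{lemma}

\begin{proof} Suppose that a suitable lifting has been found modulo $p^n$. Its liftings modulo $p^{n+1}$ in $\PP^5$ form a torsor under $H^0(X_0,\mathcal O(3))$. The isotropic liftings of its $\Fil^3$ form a torsor under $\Hom(H^1(\Omega^3),H^2(\Omega^2)_{\rm prim})$. The map from the first torsor to the second is equivariant with respect to the Kodaira--Spencer map followed by cup-product. It suffices to see that this linear map is onto.

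The image of $H^0(\mathcal O(3))$ in $H^1(T_{X_0})$ has dimension at least $55-35=20$. A generator of $H^1(\Omega^3)=H^1(T_{X_0}(-3))$ is the class of the normal bundle sequence. Cup-product with it is therefore, up to sign, the connecting map $H^1(T_{X_0})\to H^2(\Omega^2)$ of
$$0\to\textstyle\bigwedge^2T_{X_0}(-3)\to\bigwedge^2T_{\PP^5}(-3)|_{X_0}\to T_{X_0}\to0 .$$
The middle term is $\Omega^3_{\PP^5}(3)|_{X_0}$, whose $H^1$ vanishes by Bott's formula. So the connecting map is injective. As $H^2(\Omega^2)_{\rm prim}$ has dimension $20$, this proves the lemma.
\end{proof}

We choose the filtration inside $L_+$, as Nygaard and Ogus did for K3 surfaces \cite{NO}.

\begin{lemma}\label{filt} There is a lifting $\sX$ of $X_0$ to $W$ such that:

$a)$ the vectors of $P_\cris$ fixed by $\pi$ lie in $\Fil^0P_\cris$;

$b)$ if $\rho(X)=1$ and $\Q[\pi]$ contains an element $\delta$ with $\delta^2=-3$, then $\delta$ preserves the filtration of $P_\cris$.
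\end{lemma}

\begin{proof} By Mazur's theorem \cite{Maz}, the line $\bar\lambda=H^1(X_0,\Omega^3)$ is the image of $\{x\in L\mid\varphi x\in p^3L\}$ in $L/pL$. The Hodge slopes of $L_-\oplus L_0$ are at most $2$, so that $\bar\lambda$ is already the image of $\{x\in L_+\mid\varphi x\in p^3L_+\}$.

Any direct summand $\lambda\subset L_+$ which lifts $\bar\lambda$ is isotropic. By Lemma \ref{torelli}, it is the $\Fil^3$ of a lifting. For this lifting, $\Fil^0P_\cris=\lambda^\perp[1/p]$ contains $L_0[1/p]$, whence $a)$.

In the situation of $b)$, $u=(-1+\delta)/2$ is an isometry of order $3$ of $L[1/p]$ which commutes with $\varphi$. It preserves the lattice $L_+$, since the maximal order of a $p$-adic division algebra contains all elements of finite order (\ref{slopes}). Hence it preserves $\bar\lambda$. Because $q\equiv1$ mod $3$, the lattice $L_+$ is the direct sum of the eigenspaces of $u$, and we can choose $\lambda$ in one of them. Then $u$ preserves $\lambda[1/p]$ and its orthogonal, and so does $\delta$.
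\end{proof}

\subsection{From crystalline classes to Hodge classes} To transfer this information to Betti cohomology, we express it by means of endomorphisms of the Kuga--Satake variety. This uses the following result.

\begin{thm}[\cite{O1}]\label{spec} Let $A$ be an abelian variety over $\bar\Q$ with good reduction $A_0$ at a place above $p$, and let $c$ be a Hodge class on $A$. There is a cycle with rational coefficients on $A_0$ whose $\ell$-adic and crystalline classes are the specializations of $c$.
\end{thm}

\subsubsection{Remark}\label{approx} We need the crystalline assertion for $A$ over a finite extension $K$ of $\Q_p$. It reduces to the stated case as follows. Choose a polarization and a level structure prime to $p$. Let $S$ be the smooth locus of the smallest subvariety defined over $\bar\Q$ of the moduli space which contains the point $s$ of $A$. By \cite{De}, $c$ extends to a horizontal family of Hodge classes over an \'etale neighborhood of $s$ in $S$, defined over $\bar\Q$. A small $p$-adic polydisc around $s$ contains a $\bar\Q$-point $s'$. The fibers at $s$ and $s'$ have the same reduction, and the resulting crystalline identification of their de Rham cohomologies is given by the Gauss--Manin connection \cite{BO}. So $c_s$ and $c_{s'}$ have the same crystalline specialization.

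\begin{prop}\label{lift} Let $\sX$ be as in Lemma \ref{filt}, and $V=V(\sX_\C)$.

$a)$ The space of Hodge classes in $V$ is isometric to $N$.

$b)$ If $\rho(X)=1$ and $\Q[\pi]$ contains $\sqrt{-3}$, then the Hodge structure $V$ has a skew endomorphism of square $-3$.
\end{prop}

\begin{proof} Let $K,A,A_0,H,j$ be as in \S\ref{KS}. We enlarge $K$ when necessary, and take for $\pi$ the Frobenius of its residue field. If $\pi_A$ denotes the Frobenius of $A_0$, then
\begin{equation}\label{ad}
j_\cris(\pi x)=\pi_A\,j_\cris(x)\,\pi_A^{-1}.
\end{equation}
Let $(x_i)$ and $(x^i)$ be dual bases of $V$. The tensor
$$c=\sum_ij(x_i)\otimes j(x^i)\in\End H\otimes\End H$$
does not depend on them. Through a polarization, it is a Hodge class on $A^4$. Its $p$-adic and de Rham components correspond under the comparison isomorphism (\cite{Bl}, \cite[5.6]{Mo}). Its de Rham component is thus given by the same formula, with $j_\cris$ and dual bases of $P_\cris$. We shall write $j$ in all realizations.

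Let $\mathcal E\subset\End H_\cris$ be the image of $\End(A_0)\otimes\Q$. It consists of the endomorphisms induced by algebraic correspondences. By Theorem \ref{spec} and Remark \ref{approx}, $c$ is algebraic on $A_0^4$. Hence the two operators
$$e(f)=\frac1{\dim H}\sum_i\Tr\big(j(x^i)f\big)\,j(x_i),\qquad e'(f)=\sum_ij(x_i)\,f\,j(x^i),$$
which are contractions with $c$, send $\mathcal E$ to itself. By the Clifford relation, $\Tr(j(x)j(y))=\langle x,y\rangle\dim H$, so that $e$ is a projector onto the image of $j$. Recall also that {\it an element of $\mathcal E$ which preserves the Hodge filtration comes from $\End(A)\otimes\Q$} \cite[Th.~3.15]{BO}.

\smallskip $a)$ By Tate's theorem on endomorphisms of abelian varieties, $\mathcal E$ spans the commutant of $\pi_A$ in $\End H_\cris$. By \eqref{ad}, $e(\mathcal E)$ then spans $j(P_\cris^{\pi=1})$, which has dimension $\dim N$. By Lemma \ref{filt} $a)$, the elements of $e(\mathcal E)$ preserve the Hodge filtration, so they lift to $A$. The lifted endomorphisms are fixed by $e$ in de Rham cohomology, hence in Betti cohomology. They are therefore Hodge classes in $j(V)$.

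So $V$ contains at least $\dim N$ independent Hodge classes. On the other hand, the Hodge classes in $V$ are algebraic (\ref{fano}), and specialization embeds them isometrically into $N$. This proves $a)$.

\smallskip $b)$ Write $\delta=\sum_kr_k\pi^k$ with $r_k\in\Q$ and $\delta^2=-3$, and set
$$\gamma=\frac14\sum_ij(\delta x_i)\,j(x^i)\in\End H_\cris .$$
By \eqref{ad}, $\gamma=\frac14\sum_kr_k\,\pi_A^k\,e'(\pi_A^{-k})$, so that $\gamma\in\mathcal E$. Since $c$ lies in $\Fil^0$ and $\delta$ preserves the filtration (Lemma \ref{filt} $b)$), $\gamma$ preserves the Hodge filtration. Hence $\gamma$ lifts to $A$.

The Clifford relation gives
$$[\,j(x)j(y),j(z)\,]=2\langle y,z\rangle j(x)-2\langle x,z\rangle j(y).$$
As $\delta$ is skew, it follows that $[\gamma,j(z)]=j(\delta z)$ for all $z\in P_\cris$. In other words, ${\rm ad}\,\gamma$ preserves the image of $e$, and its square is $-3$ there. These are identities between Hodge classes on powers of $A$, which we have checked in de Rham cohomology. So they hold in Betti cohomology, and ${\rm ad}\,\gamma$ induces an endomorphism of square $-3$ of the Hodge structure $j(V)$. It is skew because ${\rm ad}\,\gamma$ is skew for the trace form.
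\end{proof}

\section{Applications to algebraic cycles}\label{S4}

\subsection{Reductions of cubics of abelian type} The last external result which we need is the consequence of the Hodge conjecture for CM abelian varieties \cite{O2} obtained by Milne \cite{Mi1}\cite{Mi2}; see \cite[Th.~3.1, 3.6]{Mi3}.

\begin{thm}\label{abvar} Conjectures {\rm (T), (D), (I)} hold for every abelian variety over $\F$ and every $\ell\neq p$.
\end{thm}

\begin{prop}\label{ab} Let $X$ be a cubic fourfold over $\F$ which has a lifting $\sX$, over the ring of integers of a finite extension $K$ of $\Q_p$, such that $\sX_\C$ is of abelian type. Then the $\ell$-adic homological motive of $X$ is a direct summand of a sum of twists of motives of abelian varieties. For all $m$ and $\ell$, the space $N_m$ is positive definite and spans the Tate classes in $P_\ell^{\otimes m}$.
\end{prop}

\begin{proof} Let $B$ be as in \ref{abtype}, and $A$ as in \S\ref{KS}. The Hodge structure $H^1(B,\Q)$ is a direct summand of a tensor construction on $H^1(A\times C,\Q)$. By \cite{De}, the same is true of the $\ell$-adic Galois representations, after enlarging $K$. Since $A$ and $C$ have good reduction, $B$ has good reduction $B_0$, by the criterion of N\'eron--Ogg--Shafarevich.

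The embedding of $V=V(\sX_\C)$ into $H^2(B,\Q(1))$ and an algebraic left inverse both specialize. This proves the first assertion. Taking tensor powers, $P_\ell^{\otimes m}$ is a retract of $H^{2m}(B_0^m,\Q_\ell(m))$ by algebraic correspondences. By Theorem \ref{abvar}, its Tate classes are spanned by algebraic classes.

For positivity, choose a polarization of $B^m$. Let $b'$ be the form on $H^{2m}(B^m,\Q(m))$ which is the orthogonal sum, over the Lefschetz decomposition, of the forms occurring in (I). It is algebraic, and it is a polarization of Hodge structures. Its restriction to $V^{\otimes m}$, still denoted by $b'$, is again a polarization. By Theorem \ref{abvar}, the specialization of $b'$ is positive definite on $N_m$.

The form $b=\langle\,,\rangle$ is another algebraic polarization of $V^{\otimes m}$. By \ref{abtype}, there is an algebraic endomorphism $\theta$ of $V^{\otimes m}$ such that $b(x,y)=b'(\theta x,y)$. It is self-adjoint and commutes with the Weil operator. Since it relates two polarizations, it is diagonalizable over $\R$ with positive eigenvalues. So $\theta=\kappa^2$ for an invertible $\kappa\in\R[\theta]$. By specialization, $\R[\theta]$ acts on $N_m\otimes\R$ by self-adjoint operators, and
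$$b(x,x)=b'(\kappa x,\kappa x)>0$$
for every nonzero $x\in N_m\otimes\R$.
\end{proof}

\subsection{The Tate conjecture and the standard conjectures}

\begin{thm}\label{main} Let $X$ be a smooth cubic fourfold over $\F$, with $p\geq5$. Assume one of the following:

$i)$ $\rho(X)\neq3$;

$ii)$ $X$ is free (for instance, ordinary);

$iii)$ $X$ has a primitive algebraic class $v\neq0$ with $\langle v,v\rangle=2(x^2+3y^2)$ for some $x,y\in\Q$.

\smallskip\noindent Then {\rm (T), (D), (I)} hold for $X^n$, for every $n$ and every $\ell\neq p$.
\end{thm}

\begin{proof} By Lemma \ref{red} and Propositions \ref{free} and \ref{ab}, it suffices to show that if $X$ is not free, it has a lifting of abelian type. Such an $X$ is not supersingular. Let $\sX$ be the lifting of Lemma \ref{filt}.

Under $iii)$, $V(\sX_\C)$ contains a Hodge class of admissible square by Proposition \ref{lift} $a)$, and Proposition \ref{K3} applies.

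If $\dim N\geq3$, the form $N\oplus\langle-2,-6\rangle$ is indefinite of rank at least $5$, hence isotropic by Meyer's theorem. Since both summands are definite, this gives $iii)$.

As $\rho(X)$ is odd, it remains to treat $\rho(X)=1$. By Proposition \ref{dicho}, $\Q[\pi]$ contains $\sqrt{-3}$. By Propositions \ref{lift} $b)$ and \ref{eis}, $\sX_\C$ is of abelian type.
\end{proof}

\subsubsection{} By \cite[Th.~2.9]{Ta}, (T) and (D) give the strong form of the Tate conjecture. Thus, for any model $X_0/\F_q$ of such a cubic, the order of the pole of $Z(X_0^n,t)$ at $t=q^{-i}$ is the rank of the group of cycles of codimension $i$ on $X_0^n$ modulo numerical equivalence.

\subsection{Complements}\label{compl}

\begin{cor} 1) Let $X$ be as in Theorem \ref{main}, and $F$ its variety of lines. Then {\rm (T)} and {\rm (D)} hold for all products $X^n\times F^{n'}$.

2) {\rm (T)} and {\rm (D)} hold for any product, over $\F$, of abelian varieties and of cubic fourfolds with $\rho\geq5$.
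\end{cor}

\begin{proof} Both properties pass to twists, sums and direct summands of homological motives.

1) In characteristic $0$, the motive of $F$ is a direct summand of a twist of the motive of the Hilbert square of $X$ \cite{La}, hence of a sum of twists of the motives of $X$ and $X^2$. This specializes from any lifting.

2) A supersingular cubic has only algebraic cohomology. Any other cubic with $\rho\geq5$ has a lifting of abelian type, as in the proof of Theorem \ref{main}. One concludes by Proposition \ref{ab} and Theorem \ref{abvar}.
\end{proof}

\begin{cor} Let $X$ be a cubic fourfold over any algebraically closed field of characteristic $p\geq5$. If $X$ is ordinary, or if $\rho(X)\geq4$, then {\rm (D)} and {\rm (I)} hold for all powers of $X$ and all $\ell\neq p$.
\end{cor}

\begin{proof} By Lemma \ref{red}, we have to show that $\langle z,z\rangle>0$ for every nonzero $z\in N_m$. Spread out $X$, a cycle representing $z$ and a basis of $N$ over an integral $\F$-scheme of finite type. Ordinarity is an open condition, and independent classes remain independent. So some smooth closed fiber satisfies the hypothesis of Theorem \ref{main}. Specialization to this fiber is an isometry on $P_\ell^{\otimes m}$ which preserves algebraic classes, and we have shown that these form a positive definite space there.
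\end{proof}

\subsection{The remaining case}\label{rest}

\subsubsection{} Theorem \ref{main} leaves out the cubics for which $N$ has rank $2$, the quaternary form $N\oplus\langle-2,-6\rangle$ is anisotropic over $\Q$, and $\alpha_1,\dots,\alpha_{10}$ are multiplicatively dependent. We do not claim that there are no such cubics, and we have not proved (T) or (I) for their powers. By Proposition \ref{ab}, it would suffice to know that the Kuga--Satake correspondence is algebraic for one lifting.

\subsubsection{} For such a cubic, if the $\alpha_i^{\pm1}$ are distinct, (D) holds for all powers and a set of primes $\ell$ of positive density. This is the argument of Clozel and Deligne \cite{Cl}, which extends to motives with complex multiplication, \cf \cite{A2}.

Indeed, take $\ell$ unramified in the Galois closure of $E$, with Frobenius equal to complex conjugation. The $\alpha_i$ then lie in a quadratic extension $K'$ of $\Q_\ell$ whose involution inverts them. Complete an orthogonal basis of $N$ by eigenvectors of $\pi$. The projectors onto the basis lines are $K'$-linear combinations of algebraic correspondences, so the $K'$-span of $N_m$ is a sum of monomial lines. This span is stable under the involution, which sends each monomial line to the dual one. Hence the form is nondegenerate on it, and (D) follows as in Lemma \ref{red}.

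\end{document}
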